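\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}

\newcommand{\nin}{\noindent}
\newcommand{\pr}{\nin{\bf Proof.} }
\newcommand{\da}{\Delta}
\newcommand{\sm}{\setminus}
\newcommand{\cs}{\mathcal S}
\newcommand{\car}{\mathcal R}
\newcommand{\col}{\searrow}
\newcommand{\cin}{^{\rm in}}
\newcommand{\cmid}{^{\rm mid}}
\newcommand{\cout}{^{\rm out}}
\DeclareMathOperator{\bd}{bd}

\title{Collapsing scrambled simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kozlov associated to each word $w$ a quotient $\da_w$ of a simplex, and
showed that it deformation retracts to a point or to an explicit
subcomplex with the homotopy type of a sphere. We determine exactly when
this retraction can be replaced by a collapse. In particular, a
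contractible $\da_w$ has a collapsible triangulation if and only if $w$
has a run of length one, and then the second barycentric subdivision is
already collapsible. For every word we find the optimal discrete Morse
vector among all triangulations.

We also prove that the collapse always exists after multiplying by an
interval. Thus the conclusion of Zeeman's conjecture holds for all
contractible scrambled simplices, including all higher-dimensional Dunce
hats.
\end{abstract}

\maketitle

\section{The collapsibility problem for scrambled simplices}

\subsection{Introduction} $\,$

\nin Write the letters of a word $w$ of length $d+1$ on the vertices of a
$d$-simplex, and glue two faces, respecting the order of their vertices,
whenever they spell the same word. The result is Kozlov's {\it scrambled
simplex} $\da_w$, see \cite{Ko}. The word $a^3$ gives the Dunce hat, and
the words $a^5,a^7,\dots$ give the higher-dimensional Dunce hats of
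Andersen, Marjanovi\'c, and Schori \cite{AMS}.

The main theorem of \cite{Ko} finds the homotopy type of $\da_w$. If $w$
is {\it spherical}, then $\da_w$ deformation retracts onto $\da_v$, where
$v$ is the {\it fundamental subword} of $w$, and $\da_v$ is homotopy
equivalent to an odd-dimensional sphere. Otherwise $\da_w$ is
contractible. The terms are recalled in Subsection~\ref{ss:words}. The
retraction comes from homology and Whitehead's theorem, and it need not be
a collapse. Kozlov obtains collapses for the alternating words
$abab\dots$. He also observes that the second barycentric subdivision
$\bd^2\da_w$ is not collapsible when all runs of $w$ have length at least
two.

A second way to strengthen contractibility goes back to Zeeman \cite{Ze}.
He proved that $\da_{a^3}\times[0,1]$ is collapsible, and conjectured the
same for all contractible $2$-polyhedra; see \cite{Dy} for recent
progress. A contractible polyhedron becomes collapsible after multiplying
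by a cube of large dimension \cite{Di}, but in each dimension above two
there are examples where one interval is not enough \cite{Co}.

In this paper we settle both questions for all words. Our main
Theorem~\ref{thm:main} says the following.
\begin{itemize}
\item If $w$ is not spherical and has a run of length one, then
$\bd^2\da_w$ is collapsible. So the obstruction noticed by Kozlov is the
only one.
\item If $w$ is spherical and $w\ne v$, then $\bd^2\da_w$ collapses onto
$\bd^2\da_v$ exactly when $w$ has a run of length one whose deletion does
not give $v$.
\item For every $w$, the polyhedron $\da_w\times[0,1]$ collapses to a
point or onto $\da_v\times\{0\}$.
\item The complex $\bd^2\da_w$ has a perfect discrete Morse function
exactly when $w$ has a run of length one or has only even runs. In all
other cases precisely two extra critical simplices are needed.
\end{itemize}
In each case where $\bd^2\da_w$ fails, all other triangulations fail too.

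The combinatorial part of the proof follows Kozlov's procedure of deleting
letters \cite[Subsection 5.5]{Ko}, with his matched pairs grouped into
longer chains, which we call {\it towers}. A tower cannot be collapsed
directly, because it carries a higher-dimensional Dunce hat in a link. The
new ingredient is that a regular neighborhood of such a hat in any larger
scrambled simplex is collapsible. This lets us remove the towers one at a
time from a neighborhood of the remaining complex.

\subsection{Preliminaries} $\,$

\nin All complexes are finite. A $\da$-complex $K$ is {\it regular} if
each simplex has distinct vertices. It is then a regular CW complex, and
$\bd K$ is the order complex of its face poset. An elementary collapse in
a regular CW complex removes a cell which has exactly one cofacet,
together with that cofacet. We write $K\col L$ for a sequence of these.
Whether $K$ collapses onto a subcomplex $L$ depends only on the poset of
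cells in $K\sm L$. We use this freely, as well as the following standard
facts about regular $\da$-complexes.
\begin{itemize}
\item A cone $x*K$ collapses onto any subcone $x*L$. If $K\col L$, then
$x*K\col K\cup(x*L)$.
\item A simplex with collapsible link can be removed by collapses,
together with all simplices containing it.
\item A collapsible complex collapses onto each of its vertices, and its
join with any complex is collapsible.
\end{itemize}

\begin{df}
We call $(c_0,c_1,\dots)$ a {\bf Morse vector} of $K$ if $K$ can be
reduced to the empty complex by collapses and removals of maximal
simplices, with $c_i$ removals in dimension~$i$.
\end{df}

Equivalently, the $c_i$ count the critical simplices of a discrete Morse
function \cite{Fo}. The next result is proved in \cite{Be} for all
constructible balls and spheres.

\begin{thm}\label{thm:endo}
After removal of an open top-dimensional simplex, a shellable ball
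collapses onto its boundary, and a shellable sphere becomes collapsible.
\end{thm}

Any top-dimensional simplex may be used, since the others are removed
along a spanning tree of the dual graph, whose root can be changed.

\begin{lm}\label{lm:cell}
Assume a regular CW complex is triangulated so that every closed cell is a
shellable ball. Then every cellular collapse can be realized by simplicial
collapses.
\end{lm}
\pr Let $\rho$ be a free face of $\tau$. A top-dimensional simplex of
$\rho$ is a free face of a top-dimensional simplex of $\tau$. Remove this
pair, and apply Theorem~\ref{thm:endo} first to $\tau$ and then to $\rho$.
\qed

\vspace{5pt}

We apply the lemma to order complexes of two kinds of posets. The first is
a Boolean lattice or a product of two chains, with or without its least
element. These have lexicographic shellings \cite{Bj}. The second is a
Boolean lattice without its least element and one atom; its maximal chains
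form an initial segment of such a shelling. In particular, $K\col L$
implies $\bd K\col\bd L$ for regular $\da$-complexes.

\subsection{Words and their complexes}\label{ss:words} $\,$

\nin We write $l(w)$ for the length of $w$, and $u\le w$ if $u$ is a
subword of $w$, not necessarily a consecutive one. An {\it embedding} of
$u$ is a set of positions of $w$ spelling $u$. Let $\cs(w)$ be the poset
of all subwords of $w$, including the empty word. An {\it ideal} is a
subset closed under taking subwords. The simplices of $\da_w$ are the
nonempty elements of $\cs(w)$, and the face maps delete letters.

\begin{df}
A {\bf run} is a maximal block of equal consecutive letters. A letter
forming a run of length one is {\bf isolated}. A word is {\bf even} if all
its runs have even length. A word is {\bf spherical} if it has the form
$a_1v_1a_1\dots a_tv_ta_t$, where the letter $a_i$ does not occur in the
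word $v_i$. Its {\bf fundamental subword} is then $a_1^2\dots a_t^2$.
\end{df}

This factorization is unique, being found greedily from the left. For a
non-spherical word the greedy procedure stops at a suffix whose first
letter is not repeated. The even words are exactly the spherical words
equal to their fundamental subword. All these notions are compatible with
reversing the word.

A $(k-1)$-simplex of $\bd\da_w$ is a {\it labeled subword}: a nonempty
subword with a surjection from its positions to $\{1,\dots,k\}$. Its
$i$th vertex is the subword formed by the letters with label at most $i$.
Its facets arise by merging two consecutive labels, or by erasing all
letters with label $k$. The complex $\bd\da_w$ is regular, so
\[X_w:=\bd^2\da_w\]
is a simplicial complex.

\section{Words in one letter}

\nin Set $K_n:=\bd\da_{a^n}$. Its simplices are simply the label
sequences of length at most $n$. Among the sequences of length $j$, let
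$E_j$ consist of those whose first entry is their only $1$, and let $H_j$
consist of those whose first entry exceeds $1$. Let $C_n\subseteq K_n$ be
the subcomplex of sequences beginning with $1$, and let $W_n\subset C_n$
be the subcomplex of those containing a second $1$. Deleting the first
entry gives an isomorphism $W_n\cong K_{n-1}$. With $o$ denoting the
one-term sequence $1$, we have
\[C_n=o*W_n=W_n\cup E_1\cup\dots\cup E_n.\]

Put $\iota_n:=12\dots n$. The set $E_n$ is closed upwards in $K_n$. For
$n\ge2$ it is isomorphic to the poset of interior simplices of the
barycentric subdivision of an $(n-2)$-simplex. Hence
Theorem~\ref{thm:endo} gives
\begin{equation}\label{eq:E}
K_n\sm\{\iota_n\}\col K_n\sm E_n.
\end{equation}

\begin{lm}\label{lm:corner}
For $n\ge2$, the complex $K_n\sm E_n$ collapses
\begin{enumerate}
\item[(1)] onto $W_n$;
\item[(2)] onto a complex isomorphic to $K_{n-1}\cup(x*C_{n-1})$, where
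$x$ is a new vertex.
\end{enumerate}
\end{lm}
\pr Write a sequence of length at least two as $(s|\rho)$. Here $\rho$ is
the label sequence recording the relative order of all entries but the
first, and $k$ denotes its largest label. The number
$s\in\{\frac12,1,\frac32,\dots,k+\frac12\}$ places the first entry
relative to the labels of $\rho$. Thus $s=\frac12$ describes $E_j$, and
$s\ge\frac32$ describes $H_j$. Put $\hat\rho:=(k+\frac12|\rho)$, and note
that $\rho$ is a facet of $\hat\rho$.

(1) For $j=n,\dots,2$ we remove $H_j\cup E_{j-1}$ in three rounds. In
each round the sequences $\rho$ are taken in order of decreasing
dimension.
\begin{enumerate}
\item[(a)] For $\rho\in E_{j-1}$, remove $\rho$ with $\hat\rho$.
\item[(b)] For $\rho$ of length $j-2\ge1$ and $i=1,\dots,k$, remove
$\widehat{(i|\rho)}$ with $\widehat{(i+\frac12|\rho)}$.
\item[(c)] For $\rho$ of length $j-1$ and $i=k,\dots,2$, remove
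$(i|\rho)$ with $(i-\frac12|\rho)$.
\end{enumerate}
We check that the first member of each pair is free. Its cofacets lie
outside $W_n$, and arise by inserting entries with a new largest label, or
by splitting a label. At stage $j$, the remaining sequences outside $W_n$
have length at most $j$, and those of length $j$ lie in $H_j$. So the only
available insertion is $\hat\rho$ in round (a). A splitting in (a) gives
an element of $E_{j-1}$ of higher dimension. A splitting in (b) or (c)
either splits a label of $\rho$, or replaces $i$ by $i\pm\frac12$. Apart
from the listed partner, all these sequences have been removed earlier.

(2) Omit the pair $1,21$, and omit the pairs of round (c) with $i=2$ and
$\rho\in E_{j-1}$. The omitted simplices are $o$ and the sequences which
begin with $21$ and contain no other $1$. Merging the labels $1$ and $2$
maps the latter bijectively to the sequences beginning with $11$, and
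these form the copy of $C_{n-1}$ in $W_n\cong K_{n-1}$. So $W_n$ and the
omitted simplices form a subcomplex isomorphic to
$K_{n-1}\cup(x*C_{n-1})$. The other pairs collapse $K_n\sm E_n$ onto it.
\qed

\begin{prop}\label{prop:punct}
For even $n\ge2$, the complex $K_n\sm\{\iota_n\}$ is collapsible.
\end{prop}
\pr For $n=2$ it is an edge. Let $n\ge4$. By \eqref{eq:E} and
Lemma~\ref{lm:corner}(2), it suffices to collapse
$K_{n-1}\cup(x*o*W_{n-1})$. Remove $\iota_{n-1}$ together with
$x*\iota_{n-1}$. The link of the edge $x*o$ is now isomorphic to
$K_{n-2}\sm\{\iota_{n-2}\}$, which is collapsible by induction. Removing
all simplices containing this edge leaves
\[(K_{n-1}\sm\{\iota_{n-1}\})\cup(x*W_{n-1}).\]
By \eqref{eq:E} and Lemma~\ref{lm:corner}(1), this collapses onto the cone
$x*W_{n-1}$. \qed

\section{Towers and their neighborhoods}

\subsection{Derived neighborhoods} $\,$

\nin Let $V$ be a set of vertices of a regular $\da$-complex $K$. Let
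$K[V]$ consist of the simplices with all vertices in $V$. Let
$N(V,K)\subseteq\bd K$ be the order complex of the poset of simplices with
at least one vertex in $V$. A vertex of the link of $x$ is an edge at $x$,
and we count it as lying in $V$ if its other endpoint does.

\begin{lm}\label{lm:N} The following statements hold.
\begin{enumerate}
\item[(1)] If $K'$ is a subcomplex of $K$ containing $K[V]$, then
$N(V,K)\col N(V,K')$. In particular, $N(V,K)\col\bd K[V]$.
\item[(2)] Let $S$ be a regular $\da$-complex with vertex set $U$. If
$N(V,K)$ is collapsible, then so is $N(U\cup V,S*K)$.
\item[(3)] Let $x\notin V$ be a vertex with link $L$. Then
$N(V\cup\{x\},K)\col N(V,K)\cup(x*B)$ for every subcomplex $B$ of
$N(V,L)$. If $N(V,L)$ is collapsible, then
$N(V\cup\{x\},K)\col N(V,K)$.
\end{enumerate}
\end{lm}
\pr (1) Remove the simplices $\beta\in K\sm K'$ in order of decreasing
dimension. If $\beta$ meets $V$, its link as a vertex of the current
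neighborhood is $N(V,\partial\beta)$. By induction on dimension, this
collapses onto the subdivided simplex $\bd\beta[V]$, which is a cone.

(2) The vertices of $N(U\cup V,S*K)$ are the simplices $\sigma*\beta$ for
which $\sigma$ is nonempty or $\beta$ meets $V$. Remove, in order of
increasing dimension, those where $\sigma$ and $\beta$ are nonempty and
$\beta$ misses $V$. Each time the link is a cone with apex $\sigma$. What
remains is the standard subdivision of the collapsible complex
$(\bd S)*N(V,K)$, which places $\sigma*\beta$ midway between $\sigma$ and
$\beta$. It subdivides each simplex as the order complex of a product of
two chains without its least element. So Lemma~\ref{lm:cell} applies.

(3) The complex $N(V\cup\{x\},K)$ is the union of $N(V,K)$ and the cone
$x*\bd L$, and these intersect in $N(V,L)$. \qed

\subsection{Removing a tower} $\,$

\nin The vertices of $\bd\da_w$ are the nonempty subwords of $w$. For
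$Z\subseteq\cs(w)$ we put
\[N_w(Z):=N(Z,\bd\da_w)\subseteq X_w,\]
ignoring the empty word. Thus $N_w(\cs(w))=X_w$. We agree that
$N_w(Z)\col N_w(\varnothing)$ means that $N_w(Z)$ is collapsible.

\begin{df}
Let $h$ be odd. A {\bf tower} of {\bf height} $h$ is a set of words
\[\{xa^jy\mid 0\le j\le h\},\]
where $x$ does not end with the letter $a$, and $y$ does not begin with
it. The words $x$ and $y$ may be empty. The word $xa^hy$ is the {\bf top}
of the tower.
\end{df}

The word $xy$ has only one embedding in $xa^jy$: the letters other than
$a$ must go to themselves, and this determines the rest. In particular,
every word between $xy$ and $xa^hy$ lies in the tower.

Assume a tower in $\cs(w)$ does not contain $w$. Then we can insert one
letter into its top and still have a subword of $w$. We call this an
{\it extension}. If the letter is inserted between $x$ and $y$, the result
is $xzy$, and we say that the extension has {\it type} $z$. Otherwise its
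type is $z:=a^hc$, with $c\ne a$. In both cases $z=a^ica^j$, where
$i+j=h$ and possibly $c=a$. We set
\[M_z:=N_z(\cs(a^h)).\]

\begin{lm}\label{lm:tower}
Let $Y\subset Z\subseteq\cs(w)$ be ideals such that $Z\sm Y$ is a tower.
Assume that it has height one, or has an extension of a type $z$ for which
$M_z$ is collapsible. Then $N_w(Z)\col N_w(Y)$.
\end{lm}
\pr For $u\le w$, let $L_u$ be the $\da$-complex whose simplices are the
ways of inserting one or more letters into the gaps of $u$, including the
two ends, so as to get a subword of $w$. Faces are obtained by omitting
inserted letters. For nonempty $u$, the link of the vertex $u$ in
$\bd\da_w$ is $S_u*\bd L_u$, where $S_u$ is the order complex of nonempty
proper sets of positions of $u$.

Write $u_j:=xa^jy$. All words of $Z$ containing $u_0$ lie in the tower,
and $u_0$ has a unique embedding in each. So the simplices of $L_{u_0}$
which give words of $Z$ form a copy of $\da_{a^h}$. An extension is a
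simplex of $L_{u_0}$, and its faces form a copy of $\da_z$ containing this
$\da_{a^h}$. By Lemma~\ref{lm:N}(1), the complex $N(Z,\bd L_{u_0})$
collapses onto $M_z$, or onto a point if $h=1$. Hence it is collapsible.
If $u_0$ is empty, then $L_{u_0}=\da_w$ and $Y=\varnothing$, so we are
done.

Otherwise we remove $u_0,u_1,\dots,u_h$ from $Z$ in this order, using
Lemma~\ref{lm:N}(3). For $u_0$, all vertices of $S_{u_0}$ lie in $Y$, and
the required collapsibility follows from Lemma~\ref{lm:N}(2). For $j\ge1$,
let $V:=Y\cup\{u_{j+1},\dots,u_h\}$. A proper set of positions of $u_j$
spells a word of $V$ exactly when it omits some position of $x$ or $y$.
These sets form a cone, whose apex is any position of $a^j$. So
$S_{u_j}[V]$ is collapsible, and hence so is
$(S_{u_j}*\bd L_{u_j})[V]$. Lemma~\ref{lm:N}(1) now gives the required
collapsibility. \qed

\subsection{Neighborhoods of the higher-dimensional Dunce hats} $\,$

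\nin Let $x$ be a vertex and $C$ a subcomplex of a regular $\da$-complex
$K$. To {\it cut $C$ at $x$} means to slice off the corner at $x$ from
every simplex $\tau>x$ of $C$. This divides the open simplex $\tau$ into
the corner $\tau\cin$, the slice $\tau\cmid$, and the rest $\tau\cout$. We
put $x\cin:=x$. The result is a regular CW complex triangulated by
$\bd K$. The three closed cells are the order complexes of the posets
\[\{\rho\mid x\le\rho\le\tau\},\qquad\{\rho\mid x<\rho\le\tau\},\qquad
\{\rho\mid\rho\le\tau,\ \rho\ne x\}\]
of nonempty faces, so Lemma~\ref{lm:cell} applies to it.

\begin{prop}\label{prop:M}
Let $h\ge3$ be odd, and let $z=a^ica^j$, where $i+j=h$ and $c$ is any
letter. Then $M_z$ is collapsible.
\end{prop}
\pr {\it Case 1: $c=a$.} Put $n:=h+1$, and let $b\in K_n$ be the
barycenter of the top cell. Cut $K_n$ at $b$. Then $M_z$ consists of all
cells other than the $\tau\cin$, for $\tau\ge b$. Collapse $\iota_n\cout$
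through $\iota_n\cmid$. The remaining slices $\tau\cmid$ form a
subcomplex, and the cells outside it form a poset isomorphic to
$K_n\sm\{\iota_n,b\}$. Since $K_n\sm\{\iota_n\}$ collapses onto $b$ by
Proposition~\ref{prop:punct}, we can collapse onto the slices. They form
the barycentric subdivision of the boundary of a simplex, with one facet
removed. This is collapsible by Theorem~\ref{thm:endo}.

\vspace{3pt}

{\it Case 2: $c\ne a$.} Reversing $z$ if necessary, assume that $i$ is
odd. Then $z=az'$, where $z'=a^kca^j$, the numbers $k,j$ are even, and
$k+j=h-1$. We first claim that
\begin{equation}\label{eq:G}
X_{z'}\text{ is collapsible, and }X_{z'}\col X_{a^{h-2}}.
\end{equation}
Remove from $\cs(z')$ the tower $\{a^{k+j},z'\}$ of height one. Next
remove $\{a^kca^m\mid0\le m<j\}$, and then
$\{a^rca^m\mid0\le r<k\}$ for $m=j,\dots,0$, skipping empty sets. Each
step leaves an ideal, and we end with the tower $\cs(a^{h-2})$. All these
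towers except the first can be extended by lengthening the variable run.
By Case 1 and Lemma~\ref{lm:tower}, the complex $X_{z'}$ collapses onto
$N_{z'}(\cs(a^{h-2}))$, and the latter is collapsible. It also collapses
onto $X_{a^{h-2}}$ by Lemma~\ref{lm:N}(1). This proves \eqref{eq:G}.

Now put $V:=\cs(a^h)$. Let $C\subset\bd\da_z$ consist of the labeled
subwords which begin with the letter $a$ labeled $1$. As in Section 2, we
have $C=o*W$ with $W\cong\bd\da_{z'}$, where $C\cap K_h=C_h$ and
$W\cap K_h=W_h$. Let $G\cong X_{z'}$ be the order complex of
$\{o*\beta\mid\beta\in W\}$.

By Lemma~\ref{lm:N}(1), we have $M_z\col\bd K_h\cup N(V,C)$. The complex
$N(V,C)$ is the union of $o*G$ and the prism $N(V,W)\times[0,1]$ with its
staircase triangulation. The prism meets $o*G$ in its upper end, and meets
$\bd K_h$ in $\bd W_h\times[0,1]$. Collapsing the rest of the prism from
its lower end, we get
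\[M_z\col\bd K_h\cup(o*G).\]

Let $G'\subset G$ correspond to $X_{a^{h-2}}$. By \eqref{eq:G}, we have
$o*G\col G\cup(o*G')$. Cut $C_h$ at $o$. The simplices of $\bd K_h$
removed by this collapse are those filling the open cells $\tau\cin$ with
$\tau\in E_h$. They form an upward closed set in $\bd K_h$, because $E_h$
is upward closed in $K_h$. So the collapse is valid in the whole union.

We are left with $G$ and the other cells of $K_h$. The simplices of $W_h$
and the cells $\tau\cmid,\tau\cout$ form a subcomplex
$P\cong W_h\times[0,1]$, whose upper end is $G\cap\bd K_h$. The remaining
cells outside $G\cup P$ form a poset isomorphic to $K_h\sm(E_h\cup W_h)$,
via $\tau\cin\mapsto\tau$. By Lemma~\ref{lm:corner}(1), we can collapse
onto $G\cup P$. This collapses onto $G$, which is collapsible by
\eqref{eq:G}. \qed

\begin{crl}\label{crl:step}
Let $Y\subset Z\subseteq\cs(w)$ be ideals.
\begin{enumerate}
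\item[(1)] If $Z\sm Y$ is a tower which has height one or does not contain
$w$, then $N_w(Z)\col N_w(Y)$.
\item[(2)] If $Z\sm Y=\{u\}$ with $l(u)\ge2$, then $N_w(Z)$ reduces to
$N_w(Y)$ by collapses and one removal of a maximal simplex of dimension
$l(u)-1$.
\end{enumerate}
\end{crl}
\pr For (1), combine Lemma~\ref{lm:tower} and Proposition~\ref{prop:M}.
For (2), Lemma~\ref{lm:N}(3) collapses $N_w(Z)$ onto
$N_w(Y)\cup(u*\bd S_u)$. The cone is a shellable ball attached along its
boundary, so Theorem~\ref{thm:endo} applies. \qed

\section{Tower filtrations of the subword order}

\subsection{The standard filtration} $\,$

\begin{df}
A {\bf tower filtration} of a set of words is a partition into towers
$T_1,\dots,T_m$ such that $u\in T_i$, $u'\in T_j$, and $u\le u'$ imply
$i\le j$.
\end{df}

If the set is a difference $Z\sm Y$ of ideals, then every
$Y\cup T_1\cup\dots\cup T_i$ is an ideal. The next two lemmas refine the
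matchings of \cite[Subsection 5.5]{Ko}.

\begin{lm}\label{lm:even}
Let $q$ have the runs $a_1^{\alpha_1},\dots,a_t^{\alpha_t}$, where
$\alpha_1,\dots,\alpha_{t-1}$ are even.
\begin{enumerate}
\item[(1)] If $\alpha_t$ is even, then $\cs(q)\sm\{q\}$ has a tower
filtration.
\item[(2)] If $\alpha_t$ is odd, then $\cs(q)$ has a tower filtration in
which the tower of $q$ is obtained by shortening the last run. For each
letter $c\ne a_t$, the set $A:=\{x\le q\mid xc\not\le q\}$ is a union of
towers $T$ of this filtration, and for these $Tc$ is again a tower.
\end{enumerate}
\end{lm}
\pr Write $q=p_ia_i^{\alpha_i}r_i$. For each $y\le r_i$ not beginning with
$a_i$, put
\[T(i,y):=\{p_ia_i^jy\mid0\le j<\alpha_i\}.\]
These sets partition $\cs(q)\sm\{q\}$, since $p_ia_i^j$ is recovered as
the longest common prefix with $q$. If $\alpha_t$ is odd, add $q$ to the
unique set with $i=t$. Now all the sets are towers.

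Let $\nu(u)$ be the minimum of $\sum_{m\in J}2^m$ over the embeddings $J$
of $u$ in $q$. It is attained at the leftmost embedding, so $\nu$ is
injective, and it is clearly order-preserving. Order the towers by the
values of $\nu$ on their tops.

Let $u\in T(i,y)$ and $u\le u'$. Assume that $\nu(u')\le\nu(u^*)$, where
$u^*$ is the top of $T(i,y)$. It suffices to show that $u'\in T(i,y)$.
The leftmost embeddings of $u$ and $u^*$ use the same positions of $r_i$,
and these spell $y$. Comparing binary digits in
$\nu(u)\le\nu(u')\le\nu(u^*)$ shows that the same holds for $u'$. So
$u'=xy$ with $x\le p_ia_i^{\alpha_i}$. From $p_iy\le xy$ we get
$p_i\le x$. By uniqueness of the embedding of $p_i$, we have $x=p_ia_i^j$.
Finally, $\nu(u')\le\nu(u^*)$ bounds $j$ by the height of the tower.

Whether $x\in A$ depends on whether $c$ occurs after the leftmost
embedding of $x$. If $y$ is nonempty, these embeddings end at the same
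position for all members of $T(i,y)$. If $y$ is empty, then for all
members $c$ occurs later exactly when $c\in\{a_i,\dots,a_{t-1}\}$. So $A$
is a union of towers. Moreover, if $y$ is empty and $T(i,y)\subseteq A$,
then $c\ne a_i$. This proves the last assertion. \qed

\begin{lm}\label{lm:del}
Let $w=pa^hcz$, where $a^h$ is the first odd run and $c$ is a letter.
Then $\cs(w)\sm\cs(pa^hz)$ has a tower filtration. It includes the tower
$\{pa^jcy\mid0\le j\le h\}$ whenever $y\le z$ and $cy\not\le z$.
\end{lm}
\pr Put $q:=pa^h$, let $A$ be as in Lemma~\ref{lm:even}(2), and put
$B:=\{y\le z\mid cy\not\le z\}$. Every word of $\cs(w)\sm\cs(qz)$ has the
form $xcy$ with $x\in A$ and $y\in B$. Conversely, every embedding of such
a word in $qcz$ sends the displayed $c$ to the displayed $c$. It follows
that $xcy\not\le qz$. It also follows that, for two such words,
$xcy\le x'cy'$ holds exactly when $x\le x'$ and $y\le y'$. So
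$\cs(w)\sm\cs(qz)$ is isomorphic to the product poset $A\times B$. Take
the towers $Tcy$, for $T\subseteq A$ and $y\in B$. Order them first by a
linear extension of $B$, and then by the order of the towers $T$. \qed

\vspace{5pt}

Put $\car(w):=\cs(w)\sm\cs(v)$ if $w$ is spherical with fundamental
subword $v$, and put $\car(w):=\cs(w)$ otherwise.

In Lemma~\ref{lm:del}, the word $pa^{h-1}$ is a product of squares of
letters. So the next step of the greedy factorization starts at the last
letter of $a^h$. Deleting $c$ therefore changes neither whether the word
is spherical, nor its fundamental subword. Repeat the deletion as long as
possible. We reach either an even word, which is then $v$, or a
non-spherical word covered by Lemma~\ref{lm:even}(2). This gives a tower
filtration of $\car(w)$, which we call {\it standard}. If $w=pa^hy$ and
$a^h$ is the first odd run, then the tower of $w$ is
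$\{pa^jy\mid0\le j\le h\}$.

\subsection{Starting at an isolated letter} $\,$

\nin Corollary~\ref{crl:step}(1) covers every tower except possibly that
of $w$. We now modify this tower.

\begin{prop}\label{prop:start}
Assume $w$ has an isolated letter $b$. If $w$ is spherical, assume also
that deleting $b$ does not give the fundamental subword. Then $\car(w)$
has a tower filtration in which the tower of $w$ has height one.
\end{prop}
\pr If the first or the last odd run has length one, take the standard
filtration or its mirror image. Otherwise these two runs have length at
least three, and $b$ lies between them. If deleting $b$ merges them, then
$w=pa^hba^kp'$, with $p,p'$ even words and $h,k$ odd. This word is
spherical with fundamental subword $pa^{h+k}p'$, which is excluded. So at
least one of the two runs is not lengthened by the deletion. Reversing $w$
if necessary, we have $w=pa^hy$, where $a^h$ is the first odd run,
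$h\ge3$, and the word $y'$ obtained from $y$ by deleting $b$ does not
begin with $a$.

The standard filtration contains $T:=\{pa^jy\mid0\le j\le h\}$. We claim
that it also contains $T':=\{pa^jy'\mid0\le j\le h\}$. If $b$ is the first
letter of $y$, then $T'$ is the tower of the next word $pa^hy'$ in the
deletion procedure. Otherwise $y=cz$ and $y'=cz'$ with $z'\le z$.
Deletions from different runs give different words, so $cz'\ne z$. As the
lengths agree, $cz'\not\le z$, and Lemma~\ref{lm:del} proves the claim.

Next consider any embedding of $u:=pa^{h-1}y'$ in $w$, and let $i<i'$ be
the omitted positions. If $i\le l(p)$, then the letter of $u$ in position
$l(p)$ would be $a$, which is false. If $i>l(p)+h$, then $u$ would begin
with $pa^h$, which is also false. So $i$ lies in the run $a^h$, and then
$i'$ is the position of $b$. Hence the only words of $\cs(w)$ containing
$u$ are those in
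\[\{pa^hy',\,pa^hy\}\qquad\text{and}\qquad\{pa^{h-1}y',\,pa^{h-1}y\}.\]
Both sets are towers of height one. Make them the last and the
next-to-last tower, respectively. What remains of $T$ and $T'$ are towers
of height $h-2$, and we keep these and all other towers in their old
order. \qed

\section{The main theorem}

\subsection{Free faces in arbitrary triangulations} $\,$

\begin{lm}\label{lm:free}
Let $l(w)=d+1\ge2$. In any triangulation of $\da_w$, a $(d-1)$-simplex
$\rho$ lying in exactly one $d$-simplex is contained in the union of the
$\da_u$, where $u$ is obtained from $w$ by deleting an isolated letter.
\end{lm}
\pr The local homology of $\da_w$ vanishes at interior points of $\rho$.
It does not vanish on the open $d$-cell. Along the open $(d-1)$-cell
obtained by shortening a run of length $\alpha$, exactly $\alpha$
half-spaces meet. So it does not vanish there if $\alpha\ge2$. Finally,
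the $(d-2)$-skeleton meets $\rho$ in a nowhere dense set, for dimension
reasons. Thus a dense subset of $\rho$ lies in the stated closed set. \qed

\subsection{Statement and proof} $\,$

\begin{thm}\label{thm:main}
Let $w$ be a word of length $d+1$. If $w$ is spherical, let $v$ be its
fundamental subword.
\begin{enumerate}
\item[(1)] Assume $w$ is not spherical. If $w$ has an isolated letter,
then $\bd^2\da_w$ is collapsible. Otherwise no triangulation of $\da_w$ is
collapsible.
\item[(2)] Assume $w$ is spherical and $w\ne v$. If $w$ has an isolated
letter whose deletion does not give $v$, then $\bd^2\da_w\col\bd^2\da_v$.
Otherwise $\da_w$ does not collapse onto $\da_v$ in any triangulation of
this pair.
\item[(3)] The polyhedron $\da_w\times[0,1]$ has a PL triangulation which
collapses onto $\da_v\times\{0\}$ if $w$ is spherical, and to a point if
it is not.
\item[(4)] Let $\beta=(\beta_0,\dots,\beta_d)$ be the vector of Betti
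numbers of $\da_w$, and set
\[m(w):=\begin{cases}
\beta,&\text{if $w$ is even or has an isolated letter};\\
\beta+(0,\dots,0,1,1),&\text{otherwise}.
\end{cases}\]
Then $m(w)$ is a Morse vector of $\bd^2\da_w$. Every Morse vector of every
triangulation of $\da_w$ is at least $m(w)$ in each coordinate.
\end{enumerate}
\end{thm}

\pr (1) and (2). For the positive statements, apply
Corollary~\ref{crl:step}(1) to the towers of
Proposition~\ref{prop:start}, from last to first. This collapses $X_w$ to
a point or onto $N_w(\cs(v))$. The latter collapses onto $X_v$ by
Lemma~\ref{lm:N}(1). For the negative statements, note that a collapse
must remove all $d$-simplices. The first of them is removed through a free
face of the original triangulation, which in case (2) must lie outside
$\da_v$. By Lemma~\ref{lm:free}, there is no such face.

\vspace{3pt}

(3) Let $c$ be a new letter, so that $\da_{wc}$ is the cone over $\da_w$.
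No tower in the standard filtration of $\car(w)$ contains $wc$. So
Corollary~\ref{crl:step}(1) and Lemma~\ref{lm:N}(1) collapse
$N_{wc}(\cs(w))$ to a point or onto $X_v$.

Let $f$ be the function which is linear on the simplices of
$\bd\da_{wc}$, equals $0$ at the vertices in $\cs(w)$, and equals $1$ at
the others. For any $0<\varepsilon<1$, a suitable choice of the
subdivision points identifies $N_{wc}(\cs(w))$ with
$f^{-1}([0,\varepsilon])$. Thus it is a regular neighborhood of the base
of the cone. A collar of the base is another one. Regular neighborhoods of
a subpolyhedron are unique up to a PL homeomorphism fixing it
\cite[Chapter 3]{RS}. So $N_{wc}(\cs(w))$ triangulates
$\da_w\times[0,1]$ as required.

\vspace{3pt}

(4) We construct the Morse vector using Corollary~\ref{crl:step}. In the
spherical case, Lemma~\ref{lm:even}(1) shows that $N_w(\cs(v)\sm\{v\})$
is collapsible. So $N_w(\cs(v))$ can be reduced to the empty complex with
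one removal in dimension $l(v)-1$ and one in dimension $0$. Together with
the collapses above, this gives the vector $\beta$ when $w$ is even, and
when Proposition~\ref{prop:start} applies.

Two cases remain. In both, $w=pa^hy$ with first odd run of length
$h\ge3$. We put $u:=pa^{h-1}y$.

Assume first that $w$ has an isolated letter, but deleting any such letter
gives $v$. Then there is only one isolated letter, and $w=pa^hca^kp'$ with
$p,p'$ even words and $h,k\ge3$ odd. Remove the tower $\{v,w\}$ of height
one, and then the single word $u$. What remains of the standard filtration
is still a tower filtration, since the tower of $w$ has lost its two
longest words. Remove these towers, and then those of $\cs(v)\sm\{v\}$. As
$l(u)=l(v)$, we again obtain $\beta$.

Assume now that $w$ is not even and has no isolated letter. Remove the
single words $w$ and $u$. Continue with what remains of the standard
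filtration, and then with $\cs(v)$ if $w$ is spherical. This gives
$\beta+(0,\dots,0,1,1)$.

Finally, let $(c_i)$ be a Morse vector of any triangulation. The Morse
complex \cite{Fo} has ranks $c_i$ and computes the homology, so
$c_i\ge\beta_i$. If $w$ is not even and has no isolated letter, then
$\beta_d=0$, while $c_d\ge1$ by Lemma~\ref{lm:free}. The top differential
of the Morse complex is then injective, and therefore
$c_{d-1}\ge\beta_{d-1}+c_d\ge\beta_{d-1}+1$. \qed

\subsection{An example: subdivision is needed} $\,$

\nin The word $w=aba^4$ is not spherical and has an isolated letter, so
$\bd^2\da_w$ is collapsible. The $\da$-complex $\da_w$ itself is not. Here
a free face must also occur only once in the boundary of its cofacet, so
it arises by deleting an isolated letter. The word $a^5$ has no isolated
letter, and so it can only be removed together with $w$. After that, the
maximal simplices are $ba^4$ and $aba^3$. The only candidates for a free
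face are $a^4$ and $ba^3$, and each of them lies in both maximal
simplices.

\subsection{Closing remarks} $\,$

\nin For $w=a^{2n+1}$, Theorem~\ref{thm:main}(3) extends Zeeman's theorem
on the Dunce hat to all higher-dimensional Dunce hats. Parts (1) and (2)
say exactly when the factor $[0,1]$ can be dropped.

The words with an isolated letter which fail the condition in part (2) are
the words $pa^hca^kp'$ from the proof above, such as $a^3ca^3$. They have
perfect Morse functions, but all their free $(d-1)$-faces lie in $\da_v$.

We have worked with $\bd^2\da_w$, the first barycentric subdivision which
is always a simplicial complex. We leave open whether the regular
$\da$-complex $\bd\da_w$ already has the Morse vector $m(w)$. By
Proposition~\ref{prop:punct}, it does for $w=a^{2n}$.

\end{document}
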